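\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\km}{K_{\CM}}
\newcommand{\kms}{K_{\CM\times S}}

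\begin{document}

\title[$W$--algebras of surfaces via excision]{\textbf{$W$--ALGEBRAS OF SURFACES VIA EXCISION}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c t proved that the double shuffle algebra action on the $K$--theory of moduli spaces of rank $r$ stable sheaves on a smooth projective surface, whenever it exists, induces an action of the deformed $W$--algebra of type $\fgl_r$. We give a short proof of this theorem in its original generality. It rests on the push-forward formula for a projective bundle and one application of excision.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper gives a simpler proof of the main theorem of \cite{N}, which says that the $W$--algebra currents of level greater than $r$ act by zero on moduli spaces of rank $r$ sheaves. Let $S$ be a smooth projective surface over an algebraically closed field of characteristic $0$, with an ample divisor $H$. Choose $r>0$ and $c_1$ such that $\gcd(r,c_1\cdot H)=1$, and let:
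$$
\CM=\bigsqcup_{c_2}\CM_{(r,c_1,c_2)}, \qquad \km=\bigoplus_{c_2}K_{\CM_{(r,c_1,c_2)}}
$$
be the moduli space of stable sheaves on $S$ and its Grothendieck group of coherent sheaves. Each $\CM_{(r,c_1,c_2)}$ is projective, though possibly singular, and it is empty for $c_2\ll0$ by Bogomolov's inequality. There is a universal sheaf $\CU$ on $\CM\times S$ (see \cite{HL}). \\

\noindent The theorem involves three algebras, whose integral forms are constructed in \cite{N}. The first is the double shuffle algebra $\CA$. The second is an algebra $\CA_\infty$ with generators $\{W_{d,k}\}_{d\in\BZ,k\geq1}$, which maps to a completion of $\CA$. The third is the quotient:
$$
\CA_r=\CA_\infty\big/(W_{d,k})_{d\in\BZ,\,k>r}
$$
namely the deformed $W$--algebra of type $\fgl_r$ (\cite{AKOS,FF}). In an \textbf{action} of these algebras on $\km$, elements act by operators $\km\to\kms$, and products are computed by restricting to the diagonal of $S\times S$. The hypothesis of the theorem is the following.

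\begin{conjecture}[{\cite[Conjecture 1.1]{N}}]
\label{conj}
The Hecke operators of \cite[Section 5]{N} (see Subsection \ref{sub:action} below) define an action $\CA\curvearrowright\km$.
\end{conjecture}

\noindent The conjecture is known if $\omega_S\cong\CO_S$ or $c_1(\omega_S)\cdot H<0$ (\cite{Hecke}). As $c_2$ is bounded below, the action extends to the completion, so each $W_{d,k}$ gives an operator $w_{d,k}:\km\to\kms$.

\begin{theorem}[{\cite[Theorem 1.2]{N}}]
\label{thm:main}
If Conjecture \ref{conj} holds, then $w_{d,k}=0$ whenever $d\in\BZ$ and $k>r$. Therefore, the action of $\CA_\infty$ descends to an action $\CA_r\curvearrowright\km$.
\end{theorem}

\noindent As in \cite{N}, we deduce this from an identity between geometric operators (Theorem \ref{thm:vanish}), which does not depend on the conjecture and which also computes $w_{d,r}$. We work with integer coefficients, and assume nothing about the smoothness of $\CM$ or about generators of $\km$. \\

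\noindent The case of framed sheaves on the plane was settled in \cite{W} by means of an irreducibility property which is not available in general. For arbitrary $S$, the proof in \cite[Section 6]{N} writes $w_{d,k}$ as a telescoping sum. Its difficulty lies in \cite[Lemma 6.2]{N}, a formula for the diagonal of the derived fiber product:
$$
Y=\BP(\CU)\times_{\CM\times S}\BP(\CU)
$$
To obtain this formula, \cite{N} builds a relative Koszul resolution for maps between derived zero loci, and combines it with Beilinson's resolution of the diagonal. This yields two infinite complexes on $Y$. Their terms and differentials are matched with each other, and the formula is read off from the cone of the resulting map. \\

\noindent We keep the telescoping sum, which is Negu\c t's idea, but we need none of these complexes. Our observation is that, away from the diagonal of $Y$, the formula is just the usual push-forward formula for a projectivization. So is each of the boundary terms of the sum. What remains is a class supported on the diagonal, and such a class has the same push-forward under the two projections of $Y$. One push-forward is the operator we want, and the other is computed in one line. The argument takes place in $K$--theory, as does the theorem; unlike the one in \cite{N}, it does not also provide a lift to derived categories. \\

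\noindent Confining a correspondence to the diagonal and then finding its coefficient is a familiar way of computing commutators of Hecke operators (\cite{Nak}, \cite[Section 3]{Univ}), and we borrow the idea from there. The formula for the diagonal is a $K$--theoretic relative of the semiorthogonal decomposition of a projectivization, due to Jiang--Leung \cite{JL} and Jiang \cite{J2}, and of its Chow version \cite{J1}, where excision is also used. In rank $1$, the Chow counterpart of Theorem \ref{thm:vanish} is Lehn's formula, which was proved by Maulik--Negu\c t \cite{MN}. We do not use any of these results. From \cite{N,Univ} we take the constructions which enter the statement of the theorem, and from \cite{W} we take the purely algebraic formula \eqref{eqn:gauss} for $W_{d,k}$. The paper is organized as follows: \\

\begin{itemize}
\item In Section \ref{sec:proj}, we prove four identities which hold for any map of vector bundles of positive virtual rank (Lemma \ref{lem:key}). \\
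\item In Section \ref{sec:mod}, we recall the Hecke operators and express them in this language. \\
\item In Section \ref{sec:w}, we sum the four identities and obtain Theorem \ref{thm:main}. \\
\end{itemize}

\noindent All zero loci and fiber products are derived. For a dg scheme $Q$, we write $K_Q$ for the Grothendieck group of complexes with bounded coherent cohomology. These groups admit multiplication by vector bundles, proper push-forwards and quasi-smooth pull-backs, which obey the projection formula and base change. They only depend on the ordinary scheme underlying $Q$ (see \cite{K} for these standard facts). In particular, for a closed embedding $Q'\hookrightarrow Q$, the usual \textbf{excision} sequence is exact:
\begin{equation}
\label{eqn:excision}
K_{Q'}\longrightarrow K_Q\longrightarrow K_{Q\setminus Q'}\longrightarrow0
\end{equation}
We use one symbol for a vector bundle, its pull-backs, and the operator of multiplication by it. We put $\wedge^\bullet(x\CE)=\sum_i(-x)^i\wedge^i\CE$, and extend this multiplicatively to differences of vector bundles. The resulting fractions can be expanded both at $0$ and at $\infty$, since the extreme coefficients of their denominators are units. We write:
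$$
\int F(z)=\CT_\infty F(z)-\CT_0F(z)
$$
for the difference between the constant terms of the two expansions. When $F$ is a composition of operators, all of its factors are expanded at the same point.

\section{Projectivizations}
\label{sec:proj}

\subsection{}
\label{sub:setup}
Let $\psi:\CE_1\to\CE_0$ be a map of vector bundles on a dg scheme $Q$. Write $\BP(\CE_0)$ for the projective bundle of rank $1$ quotients $\CE_0\twoheadrightarrow\CL$, and $\BP'(\CE_1)$ for the projective bundle of lines $\ell\subset\CE_1$. We define:
\begin{align*}
\BP(\psi)&\subset\BP(\CE_0) &&\text{as the zero locus of}\quad \CE_1\to\CE_0\to\CL\\
\BP'(\psi)&\subset\BP'(\CE_1) &&\text{as the zero locus of}\quad \ell\to\CE_1\to\CE_0
\end{align*}
Both are proper and quasi-smooth over $Q$. \\

\noindent For the rest of this Section, fix a map $\phi:\CW\to\CV$ of vector bundles on a projective scheme $X$, such that $\CU=\CV-\CW$ has rank $r>0$. Let $\CN=\mathrm{Ker}(\CV\twoheadrightarrow\CL)$ on $\BP(\CV)$. Put $Z=\BP(\phi)$ and $Z'=\BP'(\phi)$, and let:
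\begin{equation}
\label{eqn:def i}
I\subset\BP(\CV)\times_X\BP'(\CW)\quad\text{be the zero locus of the image of $\phi$ in }\ \frac{\Hom(\CW,\CV)}{\Hom(\CW/\ell,\CN)}
\end{equation}
where $\Hom$ denotes the vector bundle of homomorphisms. Thus $Z$ is the locus where $\phi$ takes values in $\CN$, and $Z'$ is the locus where $\phi$ kills $\ell$, while on $I$ it does both. We have a commutative square, which is not Cartesian, and two operators:
\begin{equation}
\label{eqn:square}
\begin{CD}
I @>{\pi_-}>> Z'\\
@V{\pi_+}VV @VV{p_+}V\\
Z @>{p_-}>> X
\end{CD}
\qquad\qquad
\begin{aligned}
A&=\pi_{+*}\pi_-^*:K_{Z'}\to K_Z\\
B&=\pi_{-*}\pi_+^*:K_Z\to K_{Z'}
\end{aligned}
\end{equation}
Fix $k\in\BZ$, let $u=\det\CU$, and abbreviate:
$$
\Lambda=\wedge^\bullet\left(\frac{\CU}z\right),\qquad \tau=\frac1{1-\frac z{\CL}},\qquad \theta=(-1)^ru\,\ell^{k-r}
$$

\begin{lemma}
\label{lem:key}
The following equalities of operators hold:
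\begin{align}
\int z^k\Lambda&=-p_{+*}\,\theta\,p_+^* &&:K_X\to K_X \label{eqn:00}\\
\int z^k\tau\,p_-^*\Lambda&=-A\,\theta\,p_+^* &&:K_X\to K_Z \label{eqn:10}\\
\int z^k\Lambda\,p_{-*}\tau&=-p_{+*}\,\theta\,B &&:K_Z\to K_X \label{eqn:01}\\
\int z^k\tau\,p_-^*\Lambda\,p_{-*}\tau&=\CL^k-A\,\theta\,B &&:K_Z\to K_Z \label{eqn:11}
\end{align}
\end{lemma}

\subsection{}
The only computation behind the Lemma is the well-known push-forward formula below (compare \cite{Univ}), whose proof we include.

\begin{proposition}
\label{prop:push}
Let $g:\BP(\psi)\to Q$ and $g':\BP'(\psi)\to Q$ be the projections, and let $\CE=\CE_0-\CE_1$. For all $m\in\BZ$, we have the equalities of endomorphisms of $K_Q$:
\begin{equation}
\label{eqn:push}
g_*\CL^mg^*=\int\frac{z^m}{\wedge^\bullet(\CE/z)},\qquad\qquad g'_*\ell^mg'^*=-\int z^m\wedge^\bullet(z\CE^\vee)
\end{equation}
If $\CE$ has positive rank, then moreover:
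\begin{equation}
\label{eqn:positive}
g_*g^*=\Id,\qquad\qquad g_*\tau g^*=1-\frac1{\wedge^\bullet(\CE/z)}
\end{equation}
where the second equality holds for each of the two expansions.
\end{proposition}

\begin{proof}
When $\CE_1=0$, the first formula in \eqref{eqn:push} is the cohomology of $\CO(m)$ on a projective bundle. Indeed, if $e=\operatorname{rank}\CE_0$, then $\CT_\infty$ gives $S^m\CE_0$ for $m\geq0$, while $-\CT_0$ gives $(-1)^{e-1}S^{-m-e}\CE_0^\vee\otimes\det\CE_0^\vee$ for $m\leq-e$. For general $\CE_1$, restricting to the zero locus and pushing forward again multiplies by the Koszul class $\wedge^\bullet(\CE_1/\CL)$. This is a Laurent polynomial in $\CL$, so the integrand is multiplied by $\wedge^\bullet(\CE_1/z)$, as required. The second formula in \eqref{eqn:push} is the first one for $\psi^\vee$, followed by the substitution $z\mapsto1/z$, which changes the sign of $\int$.

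If $\CE$ has positive rank, then $1/\wedge^\bullet(\CE/z)$ takes the value $1$ at $\infty$ and the value $0$ at $0$. Hence \eqref{eqn:push} gives $g_*g^*=\Id$, and it shows that the expansions of this function are:
$$
1+\sum_{m>0}z^{-m}g_*\CL^mg^*\ \text{ at }\infty,\qquad\qquad -\sum_{m\leq0}z^{-m}g_*\CL^mg^*\ \text{ at }0
$$
It remains to compare these with the expansions of $\tau$, which are:
\begin{equation}
\label{eqn:tau}
-\sum_{m>0}z^{-m}\CL^m\ \text{ at }\infty,\qquad\qquad \sum_{m\leq0}z^{-m}\CL^m\ \text{ at }0
\end{equation}
\end{proof}

\noindent Suppose that $Q$ lies over $X$, and that $\CE=\CU-\CL_1-\dots-\CL_j$ for line bundles $\CL_i$. Since:
\begin{equation}
\label{eqn:dual}
\Lambda=(-z)^{-r}u\cdot\wedge^\bullet(z\CU^\vee)
\end{equation}
the second formula in \eqref{eqn:push} for $m=k-r$ takes the form:
\begin{equation}
\label{eqn:master}
\int\frac{z^k\Lambda}{\prod_{i=1}^j\left(1-\frac z{\CL_i}\right)}=-g'_*\,\theta\,g'^*
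\end{equation}

\subsection{}
We will apply \eqref{eqn:master} for $j=0,1,2$. To this end, consider the fiber products:
$$
Y=Z\times_XZ,\qquad J=I\times_{Z'}I
$$
with their projections $a_1,a_2:Y\to Z$ and $b_1,b_2:J\to I$. The proper map $\varepsilon=\pi_+\times\pi_+:J\to Y$ satisfies $a_i\varepsilon=\pi_+b_i$. Write $\CL_i,\CN_i,\tau_i$ for the pull-backs of $\CL,\CN,\tau$ from the $i$-th factor. Let $\delta:Z\hookrightarrow Y$ be the diagonal and $Y^\circ$ its complement.

\begin{proposition}
\label{prop:geom}
We have the following identifications, which respect $\CL$ and $\ell$:
\begin{enumerate}
\item $\pi_+:I\to Z$ is $\BP'(\CW\to\CN)$;
\item $\pi_-:I\to Z'$ is $\BP(\CW/\ell\to\CV)$;
\item over $Y^\circ$, the map $\varepsilon$ is $\BP'(\CW\to\CN_{12})$, where $\CN_{12}$ is a vector bundle whose class is $\CV-\CL_1-\CL_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be a scheme over $X$, and $\CH$ a subbundle of $\Hom(\CW,\CV)$ on $P$. Write $\{\phi\in\CH\}$ for the zero locus in $P$ of the image of $\phi$ in $\Hom(\CW,\CV)/\CH$. It is the base change of the total space of $\CH$ along the section $\phi:P\to\Hom(\CW,\CV)$. The following two rules are evident for total spaces, and so they hold after this base change:
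\begin{itemize}
\item[(a)] On $\{\phi\in\CH\}$, the map $\phi$ lifts to a section of $\CH$. For any subbundle $\CH'\subset\CH$, the zero locus of the induced section of $\CH/\CH'$ is $\{\phi\in\CH'\}$.
\item[(b)] If two subbundles satisfy $\CH_1+\CH_2=\CH$, so that they meet transversely in $\CH$, then $\{\phi\in\CH_1\}\times_{\{\phi\in\CH\}}\{\phi\in\CH_2\}=\{\phi\in\CH_1\cap\CH_2\}$.
\end{itemize}
By definition, $Z$, $Z'$ and $I$ are the loci attached to $\Hom(\CW,\CN)$, $\Hom(\CW/\ell,\CV)$ and $\Hom(\CW/\ell,\CN)$. The quotients of the first two bundles by the third are $\Hom(\ell,\CN)$ and $\Hom(\CW/\ell,\CL)$, so (1) and (2) are instances of rule (a).

Off the diagonal of $\BP(\CV)\times_X\BP(\CV)$, the hyperplanes $\CN_1,\CN_2$ are distinct. Hence $\CN_1+\CN_2=\CV$, and $\CN_{12}=\CN_1\cap\CN_2$ is a subbundle of $\CV$ with quotient $\CL_1\oplus\CL_2$. Let us apply rule (b) to $\Hom(\CW,\CN_i)\subset\Hom(\CW,\CV)$, and then to $\Hom(\CW/\ell,\CN_i)\subset\Hom(\CW/\ell,\CV)$. We obtain:
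$$
Y^\circ=\{\phi\in\Hom(\CW,\CN_{12})\},\qquad \varepsilon^{-1}(Y^\circ)=\{\phi\in\Hom(\CW/\ell,\CN_{12})\}
$$
with $\varepsilon$ being the map that forgets $\ell$. Now (3) follows from rule (a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Formula \eqref{eqn:00} is the case $j=0$ of \eqref{eqn:master}. By Proposition \ref{prop:geom}(1), the case $j=1$ is the following equality of endomorphisms of $K_Z$:
\begin{equation}
\label{eqn:one}
\int z^k\Lambda\tau=-\pi_{+*}\,\theta\,\pi_+^*
\end{equation}
Since $p_-\pi_+=p_+\pi_-$ and $\theta$ is pulled back from $Z'$, composing \eqref{eqn:one} with $p_-^*$ on the right gives \eqref{eqn:10}, and composing it with $p_{-*}$ on the left gives \eqref{eqn:01}. \\

\noindent To prove \eqref{eqn:11}, take any $\xi\in K_Z$ and consider the class:
$$
D=\left(\int z^k\Lambda\tau_1\tau_2\right)a_2^*\xi+\varepsilon_*\big(\theta\,b_2^*\pi_+^*\xi\big)\ \in\ K_Y
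$$
Over $Y^\circ$ the map $\varepsilon$ is a projectivization by Proposition \ref{prop:geom}(3), so there we have $b_2^*\pi_+^*=\varepsilon^*a_2^*$, and the case $j=2$ of \eqref{eqn:master} says that $D|_{Y^\circ}=0$. By \eqref{eqn:excision}, we have $D=\delta_*\eta$ for some $\eta\in K_Z$. As $a_1\delta=a_2\delta=\Id$, we conclude that:
\begin{equation}
\label{eqn:two pushes}
a_{1*}D=\eta=a_{2*}D
\end{equation}
On the left, base change gives $a_{1*}a_2^*=p_-^*p_{-*}$ and $b_{1*}b_2^*=\pi_-^*\pi_{-*}$, hence:
$$
a_{1*}D=\left(\int z^k\tau\,p_-^*\Lambda\,p_{-*}\tau\right)\xi+A\,\theta\,B\,\xi
$$
On the right, $a_2$ is a base change of $\BP(\phi)\to X$, and $b_2$ is a base change of $\BP(\CW/\ell\to\CV)\to Z'$ by Proposition \ref{prop:geom}(2). The virtual ranks $r$ and $r+1$ are positive, so \eqref{eqn:positive} gives $a_{2*}\tau_1a_2^*=1-\Lambda^{-1}$ and $b_{2*}b_2^*=\Id$. Therefore:
$$
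a_{2*}D=\left(\int z^k(\Lambda-1)\tau\right)\xi+\pi_{+*}\,\theta\,\pi_+^*\xi\stackrel{\eqref{eqn:one}}=-\left(\int z^k\tau\right)\xi\stackrel{\eqref{eqn:tau}}=\CL^k\xi
$$
Thus \eqref{eqn:two pushes} is precisely \eqref{eqn:11}.
\end{proof}

\begin{remark}
We have shown that $D=\delta_*(\CL^k\xi)$. In the setting of the next Section, the case $\xi=1$ of this equality is \cite[Lemma 6.2]{N}.
\end{remark}

\section{The moduli space of sheaves}
\label{sec:mod}

\subsection{}
This Section only recalls the definitions behind Theorem \ref{thm:main}, following \cite[Sections 4 and 5]{N} and \cite[Section 2]{Univ}. On $X=\CM\times S$, the universal sheaf has a resolution by vector bundles:
$$
0\longrightarrow\CW\stackrel{\phi}\longrightarrow\CV\longrightarrow\CU\longrightarrow0
$$
and we apply Section \ref{sec:proj} to $\phi$, for one value of $c_2$ at a time. Let $q=[\omega_S]$, and write $\CF'\subset_x\CF$ if $\CF/\CF'$ has length $1$ and is supported at $x$. The simple Hecke correspondence $\fZ_1=\{\CF'\subset_x\CF\}$ is defined as $Z=\BP(\phi)$, with $p_-$ recording $(\CF,x)$. Its second projection, which records $(\CF',x)$, is given by the identification of \cite[Proposition 2.8]{Univ}, which in our notation reads:
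\begin{equation}
\label{eqn:ident}
Z=\fZ_1\cong Z'\stackrel{p_+}\longrightarrow X,\qquad \ell=q\CL
\end{equation}
In particular, $A$ and $B$ become endomorphisms of $K_{\fZ_1}$. \\

\noindent On the scheme underlying $\fZ_1\times S$, the universal sheaves of $\CF$ and $\CF'$ differ by $\CL$ times a pull-back of $\CO_\Delta$, where $\Delta\subset S\times S$ is the diagonal. As $\Delta$ has codimension $2$, the sheaf $\CO_\Delta$ has rank $0$ and trivial determinant. Hence $p_-^*u$ and $p_+^*u$ agree on the scheme underlying $\fZ_1$, so that $u$, like $q$, commutes with $p_\pm^*$, $p_{\pm*}$, $A$ and $B$. \\

\noindent The correspondence $\fZ_2^\bullet=\{\CF''\subset_x\CF'\subset_x\CF\}$ is defined over the copy of $X$ which records $(\CF',x)$. It is the zero locus in $\BP(\CV)\times_X\BP'(\CW)$ of the section induced by $\phi$ in the kernel of the difference map:
$$
\Hom(\CW,\CL)\oplus\Hom(\ell,\CV)\longrightarrow\Hom(\ell,\CL)
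$$
Block matrices show that this kernel is $\Hom(\CW,\CV)/\Hom(\CW/\ell,\CN)$. Thus $\fZ_2^\bullet$ is the dg scheme $I$ of \eqref{eqn:def i}, with $\pi_+$ forgetting $\CF$ and $\pi_-$ forgetting $\CF''$.

\subsection{}
For $n\geq2$, one defines $\fZ_n^\bullet=I\times_{\fZ_1}\dots\times_{\fZ_1}I$ with $n-1$ factors, and one sets $\fZ_1^\bullet=\fZ_1$. This space parametrizes flags $\CF_0\subset_x\dots\subset_x\CF_n$, and it carries the line bundles $\CL_i=\CF_i/\CF_{i-1}$. Let $\rho_+,\rho_-:\fZ_n^\bullet\to X$ record $(\CF_0,x)$ and $(\CF_n,x)$, respectively. The Hecke operators are the following endomorphisms of $K_X$:
\begin{align*}
e_{(d_1,\dots,d_n)}&=\rho_{+*}\,\CL_1^{d_1}\cdots\CL_n^{d_n}\,\rho_-^*\\
f_{(d_1,\dots,d_n)}&=\kappa^n\rho_{-*}\,\CL_1^{d_1-r}\cdots\CL_n^{d_n-r}\,\rho_+^*
\end{align*}
where $\kappa=(-1)^ruq^{1-r}$. By base change in the fiber products defining $\fZ_n^\bullet$, we have:
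\begin{align}
e_{(d_1,\dots,d_n)}&=p_{+*}\,\CL^{d_1}A\,\CL^{d_2}\cdots A\,\CL^{d_n}\,p_-^* \label{eqn:e}\\
f_{(d_1,\dots,d_n)}&=\kappa^np_{-*}\,\CL^{d_n-r}B\,\CL^{d_{n-1}-r}\cdots B\,\CL^{d_1-r}\,p_+^* \label{eqn:f}
\end{align}

\subsection{}
\label{sub:action}
An action of $\CA$ assigns to each $y\in\CA$ an operator $\Phi(y):\km\to\kms$, induced by a correspondence (\cite[Definition 5.2]{N}). Of the axioms, we need that $\Phi$ is linear over the ground ring, whose element $q$ acts as $[\omega_S]$, and that:
\begin{equation}
\label{eqn:product}
\Phi(1)=\mathrm{pr}^*,\qquad \Phi(yy')=\Delta^*\circ(\Phi(y)\times\Id_S)\circ\Phi(y')
\end{equation}
where $\mathrm{pr}:\CM\times S\to\CM$ is the projection. The algebra $\CA$ contains elements $E_{d_\bullet}$, $F_{d_\bullet}$ for $d_\bullet\in\BZ^n$, and $E_{0,j}$ for $j\geq0$ (with $E_{0,0}=1$). Conjecture \ref{conj} prescribes:
\begin{equation}
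\label{eqn:assign}
\Phi(E_{d_\bullet})=e_{d_\bullet}\circ\mathrm{pr}^*,\qquad \Phi(F_{d_\bullet})=f_{d_\bullet}\circ\mathrm{pr}^*,\qquad \Phi(E_{0,j})=\wedge^j\CU\circ\mathrm{pr}^*
\end{equation}
where $\wedge^j\CU$ is the coefficient of $(-z)^{-j}$ in the expansion of $\Lambda$ at $\infty$. For these elements $y$, base change along $\Delta$ identifies $\Delta^*\circ(\Phi(y)\times\Id_S)$ with $e_{d_\bullet}$, $f_{d_\bullet}$ and $\wedge^j\CU$, respectively. So by \eqref{eqn:product}, a product of such elements acts as $\mathrm{pr}^*$ followed by the ordinary composition of the corresponding endomorphisms of $K_X$.

\section{The $\CA_r$--action}
\label{sec:w}

\subsection{}
In the completion of $\CA$, the generators of $\CA_\infty$ are given by the following formula (\cite[Proposition 2.16 and (3.20)]{W}), in which all summation indices are non-negative:
\begin{equation}
\label{eqn:gauss}
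W_{d,k}=\sum_{n-m=d}\ \sum_{k_0+k_1+k_2=k}q^{(k-1)n}\,T^\leftarrow_{m,k_1}E_{0,k_0}T^\rightarrow_{n,k_2}
\end{equation}
Here $T_{n,0}=T_{0,n}=\delta_n^0$ for either arrow, while for $n,j>0$ we have:
$$
T^\leftarrow_{n,j}=(-1)^{j-1}E_{(0,\dots,0,j)},\qquad T^\rightarrow_{n,j}=(-1)^{j-1}F_{(0,\dots,0,j)}
$$
with $n$ entries in each index. Let $\mathbf w_{d,k}$ be the endomorphism of $K_X$ obtained from \eqref{eqn:gauss} by substituting $e_{d_\bullet}$, $f_{d_\bullet}$, $\wedge^j\CU$ for $E_{d_\bullet}$, $F_{d_\bullet}$, $E_{0,j}$. The normalization is that of the operators in \cite[Section 6]{N} and \cite[Section 2]{AGT}. The sum is finite on any given class, because $f_{(d_1,\dots,d_n)}$ lowers $c_2$ by $n$. The following result, which is \cite[Theorem 6.9]{N}, does not require Conjecture \ref{conj}.

\begin{theorem}
\label{thm:vanish}
For all $d\in\BZ$, we have $\mathbf w_{d,k}=0$ if $k>r$, and:
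\begin{equation}
\label{eqn:top}
\mathbf w_{d,r}=u\sum_{n-m=d}q^{(r-1)n}\,e_{(0^m)}f_{(0^n)}
\end{equation}
where $(0^n)$ consists of $n$ zeroes and $e_{(0^0)}=f_{(0^0)}=\Id$. The same holds with $X$ replaced by $X\times\Sigma$, for any projective scheme $\Sigma$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:key} applies equally well to $X\times\Sigma$, so we omit $\Sigma$ from the notation. Fix $k\geq r$, and let $\gamma=q^{k-1}\kappa\CL^{-r}$. By \eqref{eqn:ident}, we have $\theta=\CL^k\gamma$. For $m,n\geq1$, define $\alpha_m:K_{\fZ_1}\to K_X$ and $\beta_n:K_X\to K_{\fZ_1}$ by:
\begin{equation}
\label{eqn:rec}
\alpha_1=p_{+*},\quad \alpha_{m+1}=\alpha_mA,\qquad\qquad \beta_1=\gamma\,p_+^*,\quad \beta_{n+1}=\gamma B\beta_n
\end{equation}
For indices of length $m$ and $n$, respectively, formulas \eqref{eqn:e} and \eqref{eqn:f} say that:
$$
e_{(0,\dots,0,j)}=\alpha_m\CL^jp_-^*,\qquad q^{(k-1)n}f_{(0,\dots,0,j)}=p_{-*}\CL^j\beta_n
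$$
The expansion of $\tau$ at $\infty$ is $\sum_{j>0}(-1)^{j-1}\CL^j(-z)^{-j}$. Hence \eqref{eqn:gauss} becomes:
\begin{equation}
\label{eqn:w ct}
(-1)^k\mathbf w_{d,k}=\sum_{n-m=d}\CT_\infty\big(z^kR_{m,n}\big),\qquad R_{m,n}=(\alpha_m\tau p_-^*)\,\Lambda\,(p_{-*}\tau\beta_n)
\end{equation}
where the first bracket in $R_{m,n}$ is omitted if $m=0$, and the second if $n=0$. \\

\noindent Put $C_{m,n}=\alpha_m\CL^k\beta_n$ for $m,n\geq1$, and $C_{m,n}=0$ if $mn=0$. In view of \eqref{eqn:rec} and $\theta=\CL^k\gamma$, the four formulas of Lemma \ref{lem:key} give, for $m,n\geq1$:
\begin{align*}
\int z^kR_{0,0}&=-C_{1,1} & \int z^kR_{m,0}&=-C_{m+1,1}\\
\int z^kR_{0,n}&=-C_{1,n+1} & \int z^kR_{m,n}&=C_{m,n}-C_{m+1,n+1}
\end{align*}
In other words, the last equality holds for all $m,n\geq0$. Its sum over $n-m=d$ telescopes. At the start of the sum we have $mn=0$, so $C_{m,n}=0$. For $n\gg0$, the operator $C_{m,n}$ kills any given class, because $\beta_n$ sends it to a component of $\fZ_1$ which is empty by Bogomolov's inequality. We conclude that:
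$$
\sum_{n-m=d}\int z^kR_{m,n}=0
$$
so we may replace $\CT_\infty$ by $\CT_0$ in \eqref{eqn:w ct}. By \eqref{eqn:tau} and \eqref{eqn:dual}, at $z=0$ we have:
$$
\tau=1+O(z),\qquad z^k\Lambda=(-1)^ru\,z^{k-r}(1+O(z))
$$
For $k>r$ all the constant terms vanish, and for $k=r$ they give \eqref{eqn:top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under Conjecture \ref{conj}, Subsection \ref{sub:action} shows that $w_{d,k}=\mathbf w_{d,k}\circ\mathrm{pr}^*$, and likewise after taking the product with any $\Sigma$. For $k>r$, Theorem \ref{thm:vanish} therefore gives $w_{d,k}\times\Id_\Sigma=0$. When $\Sigma$ is a point, this is the required vanishing. Taking $\Sigma=\CM_{(r,c_1,c_2)}$ and evaluating on the class of the diagonal, we see that even the correspondence which induces $w_{d,k}$ is zero. Finally, the case $\Sigma=S$ and \eqref{eqn:product} imply that $\Phi(yW_{d,k}y')=0$ for all $y,y'\in\CA_\infty$. Thus $\Phi$ kills the two-sided ideal which defines $\CA_r$, and the action descends to $\CA_r$.
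\end{proof}

\end{document}
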